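\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\VV}{\mathcal V}
\newcommand{\EE}{\mathcal E}
\newcommand{\ep}{\epsilon}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\hW}{\widehat W}
\newcommand{\one}{\mathbf 1}
\newcommand{\g}{\mathsf g}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Scattering for the Gross--Pitaevskii equation with rotons]{Small data global regularity and scattering for the 3-D nonlocal Gross--Pitaevskii equation with rotons}
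\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Gross--Pitaevskii equation in $\R^3$ with a radial nonlocal interaction and non-zero density at infinity. The dispersion relation may have maxons and rotons, that is, spheres of frequencies on which the group velocity vanishes. Linear waves then decay only like $t^{-1/2}$. We prove that small, smooth, localized perturbations of the constant state are global and scatter, provided that the dispersion relation is non-degenerate and none of its critical values is the sum of two critical values. If its inflection points are simple, the decay rate is $t^{-\sigma}$ for any $\sigma<1/2$, and the exponent $1/2$ is optimal. We also show that our scattering estimate fails when the maxon energy is twice the roton energy. The proof combines rotation vector fields and local smoothing estimates with a decomposition in the time frequency.
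\end{abstract}

\maketitle

\section{Introduction}

In the theory of Gross \cite{Gross} and Pitaevskii \cite{Pit61}, a Bose superfluid at zero temperature is described by a complex order parameter $\psi(t,x)$. If the particles interact through a pair potential $W$ and the density at infinity is one, then
\begin{equation}\label{GP}
i\partial_t\psi+\Delta\psi=\big(W*(|\psi|^2-1)\big)\psi,\qquad (t,x)\in\R^+\times\R^3 .
\end{equation}
The solution $\psi=1$ is the fluid at rest. Writing $\psi=1+u$, $u=u_1+iu_2$, and dropping the nonlinear terms, we obtain
\begin{equation}\label{Lin}
i\partial_tu+\Delta u=2W*u_1 .
\end{equation}
For radial $W$, the dispersion relation of \eqref{Lin} is Bogoliubov's formula
\begin{equation}\label{Lambda}
\La(k)=k\sqrt{k^2+2\hW(k)},\qquad k=|\xi|.
\end{equation}

For the contact interaction $W=\delta_0$, the function $\La$ is increasing and convex. The excitation spectrum of liquid helium, as proposed by Landau \cite{Landau}, is neither. It starts linearly (phonons), reaches a local maximum (the \emph{maxon}), falls to a local minimum (the \emph{roton}), and then rises again. A main reason for keeping $W$ nonlocal is to reproduce this curve. See Pomeau--Rica \cite{PR}, Berloff--Roberts \cite{BR} and, for recent simulations, \cite{MSSK}.

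The stability of the rest state has been studied in depth for $W=\delta_0$. G\'erard \cite{Gerard} proved global well-posedness in the energy space. Gustafson, Nakanishi and Tsai proved that small perturbations scatter, first in dimensions four and higher \cite{GNT06}, and then in dimension three for localized data \cite{GNT09}. Guo, Hani and Nakanishi \cite{GHN} replaced localization by angular regularity. There are related three dimensional results for the cubic-quintic equation \cite{KMV}, the Euler--Korteweg system \cite{AH}, and the Coulomb interaction \cite{SP}, for which $\La=\sqrt{2+k^4}$. In all these works the group velocity $\La'(k)$ is positive for $k>0$.

Much less is known for general $W$. De Laire \cite{dL} proved global well-posedness for large classes of interactions, and Pecher \cite{Pecher} extended this to rough data. Traveling waves in one dimension were constructed in \cite{dLM,dLL}. These results do not describe the long time behavior near $\psi=1$. To our knowledge, no decay or scattering theorem is available for an interaction which has a roton.

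The obstruction is already visible in the linear problem (see \cite{Melinand} for dispersive estimates with general radial phases). If $\La'(k_j)=0$, then a whole sphere of frequencies has zero group velocity, and these waves stay near the origin with amplitude $t^{-1/2}$. The nonlinearity of \eqref{GP} is quadratic, so the rate $t^{-1/2}$ is far from the integrable decay on which the usual arguments rely. This degeneracy is different from an inflection point of $\La$, such as the one studied in \cite{FT}, where the waves still move away.

In this paper we prove that the rest state is asymptotically stable in the presence of maxons and rotons.

\subsection{The main theorem}
Throughout, $W$ is a real, radial, signed Borel measure with $\int\jb x^n\,d|W|<\infty$ for all $n$. Thus $\hW(k)$ is a smooth even function on $\R$. We always assume the linear stability condition
\begin{equation}\label{H0}
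k^2+2\hW(k)>0\qquad\text{for all }k\ge0,
\end{equation}
so that \eqref{Lambda} defines a smooth odd function on $\R$. The positive zeros $k_j$ of $\La'$ are the \emph{critical radii}, and $E_j:=\La(k_j)>0$ are the \emph{critical energies}. We consider the following conditions.
\begin{itemize}
\item[(H1)] $\La''(k_j)\neq0$ for every critical radius.
\item[(H2)] $E_i\neq E_j+E_l$ for all $i,j,l$, not necessarily distinct.
\item[(H3)] For some integer $d\geq3$, $\sum_{n=2}^d|\La^{(n)}(k)|>0$ for all $k\geq0$.
\end{itemize}
If $W$ has an exponential moment, then $\La$ is analytic and (H3) holds for some $d$. For a spectrum of Landau's type, with one maxon and one roton, (H2) excludes only the equality $E_{\rm maxon}=2E_{\rm roton}$. This is the case in which the maxon lies exactly at Pitaevskii's two-roton threshold \cite{Pit59}.

Let $\Omega=x\wedge\nabla$, and let $Z^\alpha$ denote a product of $|\alpha|$ of the vector fields $\partial_1,\partial_2,\partial_3,\Omega_1,\Omega_2,\Omega_3$. We define
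\[
\|g\|_{n,s}:=\sum_{|\alpha|\le n}\|\jb x^sZ^\alpha g\|_{L^2(\R^3)},\qquad \|g\|_n:=\|g\|_{n,0},\qquad \HH^n:=\{g:\|g\|_n<\infty\}.
\]

\begin{theorem}\label{Main}
Assume \eqref{H0} and {\rm (H1)--(H3)}, and let $0<\si<\si_0<\frac1{2d-4}$. There are $N$, $\ep_0>0$ and $C$ with the following property. If
\begin{equation}\label{Data}
\ep:=\|\re u_0\|_{N,1+\si_0}+\|\im u_0\|_{N,\si_0}\le\ep_0,
\end{equation}
then \eqref{GP} has a unique global solution $\psi=1+u$ with $u\in C([0,\infty);\HH^N)$ and $u(0)=u_0$, and
\begin{equation}\label{Main1}
\|u(t)\|_N\le C\ep,\qquad \|u(t)\|_{L^\infty}\le C\ep\jb t^{-\si}.
\end{equation}
Moreover, there is a solution $u^+\in C([0,\infty);\HH^N)$ of \eqref{Lin} such that
\begin{equation}\label{Main2}
\lim_{t\to\infty}\|u(t)-u^+(t)\|_N=0,\qquad \|u(t)-u^+(t)\|_{L^2}\le C\ep^2\jb t^{-\si}.
\end{equation}
\end{theorem}

No sign condition is imposed on $W$ or $\hW$ beyond \eqref{H0}. The number of critical radii is arbitrary and may be zero. When $d=3$, every $\si<1/2$ is allowed. The next result shows that this range is optimal up to the endpoint, and that (H2) cannot be dropped.

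\begin{theorem}\label{Sharp}
Assume \eqref{H0} and {\rm (H1)}, and let $N\geq8$, $\si_0>0$, $\ep_0>0$ and $C$ be arbitrary.

{\rm (i)} If there is a critical radius and $\si>1/2$, then \eqref{Main1} does not hold for all data satisfying \eqref{Data}.

{\rm (ii)} Suppose that $E_i=2E_j$, $k_i<2k_j$ and $\hW(k_j)\ne0$ for some $i,j$. If $\si_0<1/2$ and $\si>\si_0-1/4$, then \eqref{Main1}--\eqref{Main2} do not hold for all data satisfying \eqref{Data}.
\end{theorem}

For Gaussian interactions the hypotheses can be checked by hand.

\begin{corollary}\label{Gauss}
Let $\hW(k)=\g e^{-k^2}$ with $\g>0$. There are $0<\g_0<\g_1$ such that $\La$ has no critical radius for $\g<\g_0$, and has exactly one maxon and one roton for $\g>\g_0$. Theorem \ref{Main} applies for every $\g\notin\{\g_0,\g_1\}$, and one can take $d=3$ for all but finitely many $\g$. Theorem \ref{Sharp}{\rm (ii)} applies for $\g=\g_1$.
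\end{corollary}

We have not tried to minimize $N$, and for $W=\delta_0$ the results of \cite{GNT09,GHN} are stronger than Theorem \ref{Main}. We do not decide whether some weaker form of scattering survives when (H1) or (H2) fails.

\subsection{Main ideas}
We control high order energies and weighted norms of the profile together, as in the method of space-time resonances \cite{GMS}. The quadratic change of unknown of Gustafson--Nakanishi--Tsai \cite{GNT06,GNT09} removes the singularity at frequency zero. The new issue is the critical spheres.

\medskip\noindent{\em Dispersive estimates.}
With a few angular derivatives, a linear wave is $|x|^{-1}$ times a superposition of one dimensional waves. Frequencies away from the critical spheres satisfy Kato's local smoothing estimate in $L^2_t$. Frequencies near them do not, but they satisfy the analogous estimate in $L^4_t$. Localization of the profile improves both estimates by a power of $t$.

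\medskip\noindent{\em Energy estimates.}
By duality we have to bound the space-time integral of a product of three waves. Since $\frac12+\frac14+\frac14=1$, this is possible as soon as one factor is in $L^2_t$. Let $\Pi$ be a cutoff in the \emph{time} frequency to a small neighborhood of the numbers $\pm E_j$. For each factor $v$, the part $(1-\Pi)v$ satisfies the $L^2_t$ estimate. By (H2), the integral in time of the product of the three remaining parts vanishes at every point $x$. Thus we never need to describe the resonant set in the space frequencies.

In space we pair the decay $\jb x^{-1}$ of one factor with local energy bounds for the other two, as in Keel--Smith--Sogge \cite{KSS}. To pass from free waves to solutions we use the quadratic variation of the profile, an idea from the theory of $U^p$ and $V^p$ spaces \cite{HHK}.

\medskip\noindent{\em Weighted bounds on the profile.}
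Two slow waves radiate a fast wave which has exactly the same degree of localization as they do. This leaves no room for logarithmic losses. We therefore propagate a weight $\jb x^{\si_0}$ near the critical spheres and a slightly weaker weight $\jb x^{\si_1}$ elsewhere. The stronger bound closes because, by (H2), two slow waves do not produce a slow one.

\subsection{Notations}
We write $\jb x=(1+|x|^2)^{1/2}$ and $D=-i\nabla$. A Fourier multiplier and its symbol are denoted by the same letter, and $\La=\La(|D|)$. Radial multipliers commute with $Z^\alpha$. Implicit constants in $\lesssim$ may depend on $W$, $N$ and the exponents, but not on time or on the solution. For $T\ge1$ we put $\lambda_T=\log(2+T)$.

\subsection{Outline}
Section 2 contains the linear estimates, the normal form and the bootstrap proposition. In Section 3 we derive decay and local energy bounds from the bootstrap hypothesis. Sections 4 and 5 improve the high order and the weighted bounds, respectively. Theorem \ref{Sharp} and Corollary \ref{Gauss} are proved in Section 6.

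\section{Preliminaries and the main proposition}

\subsection{Some analysis tools}
Since $\hW(k)=\int\frac{\sin k|x|}{k|x|}\,dW(x)$, all derivatives of $\hW$ are bounded, and those of positive order tend to zero at infinity. For $k>0$ we have $\La(k)-k^2=2\hW/(1+(1+2\hW/k^2)^{1/2})$. It follows that $\La'(k)=2k+O(1)$ and $\La''(k)\to2$ as $k\to+\infty$, and that $\La^{(n)}$ is bounded for $n\geq2$. Also $\La'(0)>0$. Hence there are finitely many critical radii under (H1), and $\La''$ has finitely many zeros under (H3). Define
\[
U=\frac{|\xi|}{(|\xi|^2+2\hW)^{1/2}},\qquad m=\frac{\hW}{|\xi|^2+2\hW},\qquad\text{so that }U^2=1-2m .
\]
All derivatives of $m$ belong to $L^2(\R^3)$, so the kernel of $m$ is in $L^1(\jb x^ndx)$ for every $n$.

The first inequality below is of a type due to Klainerman and Sideris; see \cite{Sideris}.

\begin{lemma}\label{Tools}
We have
\begin{gather}
\|\jb xg\|_{L^\infty}\lesssim\|g\|_3,\qquad \|\jb xg\|_{L^\infty}\lesssim\sum_{|\alpha|\le2}\|\jb x^{1/2}Z^\alpha g\|_{L^4},\label{Sob}\\
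\|g\|_{n,(1-n/N)s}\lesssim\|g\|_{0,s}^{1-n/N}\|g\|_N^{n/N},\qquad 0\le n\le N,\ s\geq0,\label{Interp}\\
\|U^{-1}g\|_{n,s}\lesssim\|g\|_{n,1+s},\qquad 0\le s<1/2.\label{Uinv}
\end{gather}
Bounded Lipschitz radial multipliers are bounded for the norms $\|\cdot\|_{n,s}$, $0\le s\le1$.
\end{lemma}

\begin{proof}
For \eqref{Sob}, on a shell $r\le|x|\le r+1$ with $r\geq1$ we use the Sobolev inequality in the radial variable, and the embeddings of $H^2(\Sp)$ and $W^{1,4}(\Sp)$ in $L^\infty$. The volume element supplies the factor $r^2$.

For \eqref{Interp}, let $a_n$ be its left-hand side, with $\jb x$ replaced by $\min(\jb x,R)$. One integration by parts gives $a_n^2\lesssim a_{n-1}a_{n+1}$ uniformly in $R$. We iterate this and let $R\to\infty$.

The last assertion follows by interpolating between $s=0$ and $s=1$. It gives \eqref{Uinv} for $|\xi|\gtrsim1$. For small $\xi$, $U^{-1}$ is $|\xi|^{-1}$ times a smooth function, and we use the Stein--Weiss inequality \cite{SW}: $\||x|^s|D|^{-1}g\|_{L^2}\lesssim\||x|^{1+s}g\|_{L^2}$ for $0\le s<1/2$.
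\end{proof}

From now until Section 6 we assume (H1)--(H3). We introduce two cutoffs. By (H2) there is $\rho>0$ such that $|\pm E_i\pm E_j\pm E_l|>10\rho$ for all indices and signs. Let $P(k)$ be an even smooth function equal to $1$ near the points $\pm k_j$. We take it supported in small intervals around these points, which avoid $0$ and on which $\La''\ne0$ and $||\La|-E_j|\le\rho$. Put $P^c=1-P$, and fix $c\in(0,1)$ such that
\begin{equation}\label{c}
|\La'(k)|\ge6c\jb k\qquad\text{on the support of }P^c .
\end{equation}
Let $\Pi$ be the convolution in time with a real even Schwartz function $\zeta$, where $\widehat\zeta=1$ within distance $\rho$ of the set $\{\pm E_j\}$ and $\widehat\zeta=0$ at distance more than $3\rho$ from it. Put $\Pi^c=1-\Pi$. If there is no critical radius, we take $P=0$ and $\Pi=0$.

The operator $\Pi$ commutes with complex conjugation, is bounded on each $L^p(\R)$, and maps $L^2(\R)$ to $L^4(\R)\cap L^\infty(\R)$. By the choice of $\rho$,
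\begin{equation}\label{Vanish}
\int_\R\Pi v_1\cdot\Pi v_2\cdot\Pi v_3\,dt=0\qquad\text{for all }v_1,v_2,v_3\in L^2(\R).
\end{equation}
This is the only place where (H2) is used.

We turn to the linear estimates, starting with the one dimensional flow
\[
S(t)h(y)=\int_\R e^{i(ky-t\La(k))}h(k)\,dk .
\]

\begin{lemma}[One dimensional estimates]\label{1D}
Let $0\le s<1/2$, $T\ge1$ and $I\subset[T,2T]$. Let $\chi\in C_c^\infty(\R)$ be supported where $\La''\neq0$. Then, for all $t,y\in\R$,
\begin{gather}
\|S(\cdot)\chi h(y)\|_{L^4(\R)}+\|S(\cdot)P^ch(y)\|_{L^2(\R)}\lesssim\|h\|_{L^2},\label{1a}\\
|S(t)\chi h(y)|\lesssim\jb t^{-s}\|h\|_{H^s},\qquad\|S(\cdot)\chi h(y)\|_{L^4(I)}\lesssim T^{-s/2}\|h\|_{H^s},\label{1b}\\
\|S(\cdot)P^ch(y)\|_{L^2(I)\cap L^\infty(I)}\lesssim T^{-s}\|\jb k^2h\|_{H^s}\qquad\text{if }|y|\le2cT,\label{1c}\\
\|S(t)h(y)\|^4_{L^4(I\times\R)}\lesssim T^{1-(1+4s)/d}\|h\|_{H^s}^4 .\label{1d}
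\end{gather}
\end{lemma}

\begin{proof}
We use two standard facts; see \cite{KPV}. If $|\La''|\gtrsim\mu$ on an interval $J$, then van der Corput's lemma bounds the kernel of $S(t)\one_J$ by $C(\mu|t|)^{-1/2}$, and the $TT^*$ argument gives
\begin{equation}\label{Str}
\|S(t)\one_Jh\|_{L^4_tL^\infty_y}\lesssim\mu^{-1/4}\|h\|_{L^2}.
\end{equation}
If $|\La'|\gtrsim1$ on $J$, then the change of variable $\tau=\La(k)$ and Plancherel's theorem give $\|S(t)\one_Jh\|_{L^\infty_yL^2_t}\lesssim\|h\|_{L^2}$. These facts prove \eqref{1a}.

Given $L\gtrsim1$ and $h$ with $\|h\|_{H^s}=1$, we write $h=h^{\rm in}+h^{\rm out}$ by cutting the inverse Fourier transform $\check h(y)$ at $|y|=L$. Then
\begin{equation}\label{Split}
\|\check h^{\rm in}\|_{L^1}\lesssim L^{1/2-s},\qquad\|h^{\rm in}\|_{H^s}\le1,\qquad\|h^{\rm out}\|_{L^2}\lesssim L^{-s}.
\end{equation}

\textbf{Step 1. Proof of \eqref{1b}.} The kernel of $S(t)\chi$ is $O(\jb t^{-1/2})$. For the first bound take $L=\jb t$, and use the kernel bound for $h^{\rm in}$ and the Cauchy--Schwarz inequality for $h^{\rm out}$. For the second take $L=T^{1/2}$. The inner part contributes $T^{1/4}T^{-1/2}L^{1/2-s}=T^{-s/2}$, and the outer part contributes $L^{-s}$ by \eqref{1a}.

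\textbf{Step 2. Proof of \eqref{1c}.} By \eqref{c} and two integrations by parts, the kernel of $S(t)P^c\jb k^{-2}$ is $O(T^{-2})$ for $t\in I$ and $|y|\le3cT$. We split $\jb k^2h$ with $L=cT$. The inner part contributes $O(T^{-3/2})$ pointwise. The outer part contributes $O(T^{-s})$, in $L^2(I)$ by \eqref{1a} and in $L^\infty(I)$ by the Cauchy--Schwarz inequality.

\textbf{Step 3. Proof of \eqref{1d}.} Let $\|h\|_{H^s}=1$. By the Sobolev embedding, $\|h\|_{L^2(J)}\lesssim|J|^s$ for every set $J$. Let $\kappa_0$ be the least power of two with $\kappa_0\ge T^{-1/d}$, and let $\Delta_0(k)$ be the distance from $k$ to the zeros of $\La''$.

The part of $h$ in $\{\Delta_0\le\kappa_0\}$ produces a wave of size $O(\kappa_0^{1/2+s})$ in $L^\infty_y$ and $O(\kappa_0^s)$ in $L^2_y$. The fourth power of its $L^4$ norm is $O(T\kappa_0^{1+4s})$, as required.

The remaining frequencies are divided into $J_\kappa=\{\kappa<\Delta_0\le2\kappa\}$, for dyadic $\kappa\in[\kappa_0,1)$, and $J_1=\{\Delta_0>1\}$. Each $J_\kappa$ is a union of a bounded number of intervals, on which $|\La''|\gtrsim\mu:=\kappa^{d-2}$ by (H3). Take $L=(\mu T)^{1/2}$, and note that $L\geq\kappa^{-1}$. By the kernel bound, \eqref{Str} and \eqref{Split},
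\begin{align*}
\|S(t)\one_{J_\kappa}h^{\rm in}\|_{L^4(I\times\R)}^4&\lesssim T\,(L^{-1/2-s})^2\,\kappa^{2s},\\
\|S(t)\one_{J_\kappa}h^{\rm out}\|_{L^4(I\times\R)}^4&\lesssim T^{1/2}\mu^{-1/2}L^{-4s}=TL^{-1-4s}\le TL^{-1-2s}\kappa^{2s}.
\end{align*}
Both are bounded by $T^{1/2-s}\kappa^{2s-(d-2)(1/2+s)}$. The exponent of $\kappa$ is negative, since $s<1/2$ and $d\geq3$. So the sum over $\kappa$ is dominated by the term $\kappa=\kappa_0$, which is $O(T^{1-(1+4s)/d})$.
\end{proof}

For functions on $\R\times\R^3$ we define the local energy norms
\[
\|g\|_{B_p}:=\sup_{R\ge1}R^{-1/2}\Big(\int_{|x|\le R}\|g(\cdot,x)\|_{L^p(\R)}^2\,dx\Big)^{1/2}.
\]

\begin{lemma}[Linear decay estimates]\label{3D}
Let $0\le s<1/2$, $T\geq1$ and $I\subset[T,2T]$. For all $t\in\R$ and $x\in\R^3$,
\begin{gather}
\|e^{-it\La}P\phi\|_{B_4}+\|e^{-it\La}P^c\phi\|_{B_2}\lesssim\|\phi\|_{L^2},\label{3a}\\
\jb t^{s}\jb x|e^{-it\La}P\phi(x)|+T^{s/2}\jb x\|e^{-it\La}P\phi(x)\|_{L^4_t(I)}\lesssim\|P\phi\|_{5,s},\label{3b}\\
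\jb x\|e^{-it\La}P^c\phi(x)\|_{L^2_t(I)\cap L^\infty_t(I)}\lesssim T^{-s}\|\phi\|_{5,s}\qquad\text{if }|x|\le2cT,\label{3c}\\
\|\jb x^{1/2}e^{-it\La}\phi\|^4_{L^4(I\times\R^3)}\lesssim T^{1-(1+4s)/d}\|\phi\|_{5,s}^4 .\label{3d}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{Step 1. Proof of \eqref{3a}.} Let
\[
h_x(k)=(2\pi)^{-3}\one_{k>0}\,k^2\int_{\Sp}e^{ikx\cdot\omega}\widehat\phi(k\omega)\,d\omega .
\]
Then $e^{-it\La}P\phi(x)=S(t)Ph_x(0)$, and the same holds for $P^c$. The Agmon--H\"ormander estimate \cite{AgH} states that
\[
\int_{|x|\le R}\Big|\int_{\Sp}e^{ix\cdot\omega}F(\omega)\,d\omega\Big|^2dx\lesssim R\|F\|_{L^2(\Sp)}^2\qquad\text{for all }R>0 .
\]
By scaling, it gives $\int_{|x|\le R}\|h_x\|_{L^2}^2dx\lesssim R\|\phi\|_{L^2}^2$. Now apply \eqref{1a}.

\textbf{Step 2. Reduction to one dimension.} The map $\phi\mapsto\one_{k>0}\,k\widehat\phi(k\omega)$ commutes with rotations, and is bounded from $L^2(\jb x^{2s}dx)$ to $L^2(\Sp;H^s(\R))$. For $s=0$ this is Plancherel's theorem. For $s=1$ it follows from $\int_0^\infty|(kG)'|^2dk=\int_0^\infty k^2|G'|^2dk$, and the other cases follow by interpolation. Using $H^2(\Sp)\subset L^\infty$, we get
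\begin{equation}\label{Trace}
\sup_{\omega\in\Sp}\sum_{|\alpha|\le1}\|\one_{k>0}\jb k^2k\,(\Omega^\alpha\widehat\phi)(k\omega)\|_{H^s}+\sup_{\omega\in\Sp}\|\one_{k>0}\jb k^2k^2\widehat\phi(k\omega)\|_{H^s}\lesssim\|\phi\|_{5,s}.
\end{equation}

Let $x=re$ with $r\ge1$ and $|e|=1$. Use polar coordinates $(\vartheta,\varphi)$ with axis $e$, and put $G(k,\vartheta)=\int_0^{2\pi}\widehat\phi(k\omega)\,d\varphi$. Integration by parts gives
\[
ikr\int_0^\pi e^{ikr\cos\vartheta}G\sin\vartheta\,d\vartheta=e^{ikr}G(k,0)-e^{-ikr}G(k,\pi)+\int_0^\pi e^{ikr\cos\vartheta}\partial_\vartheta G\,d\vartheta .
\]
Hence, with $d\nu=d\vartheta+\delta_0+\delta_\pi$, for any bounded radial multiplier $\chi$,
\begin{equation}\label{Rep1}
r\,e^{-it\La}\chi\phi(re)=\int_{[0,\pi]}S(t)[\chi h_{e,\vartheta}](r\cos\vartheta)\,d\nu(\vartheta).
\end{equation}
Here $h_{e,\vartheta}$ does not depend on $r$, and $\|\jb k^2h_{e,\vartheta}\|_{H^s}\lesssim\|\phi\|_{5,s}$ by \eqref{Trace}. For $|x|\le1$ we use instead
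\begin{equation}\label{Rep2}
e^{-it\La}\chi\phi(x)=(2\pi)^{-3}\int_{\Sp}S(t)[\chi\one_{k>0}k^2\widehat\phi(k\omega)](x\cdot\omega)\,d\omega .
\end{equation}

\textbf{Step 3. Conclusion.} We apply \eqref{Rep1}--\eqref{Rep2} to $P\phi$, with $\chi=1$ on the support of $P$. Then \eqref{1b} gives \eqref{3b}. Similarly \eqref{1c} gives \eqref{3c}. Finally,
\[
\int_{|x|\ge1}|x|^2|v|^4dx=\int_{\Sp}\int_1^\infty|rv(re)|^4\,dr\,de,
\]
and the substitution $y=r\cos\vartheta$ in \eqref{Rep1} costs a factor $|\cos\vartheta|^{-1/4}$, which is $\nu$-integrable. So \eqref{3d} follows from \eqref{1d}, with \eqref{Rep2} used on the unit ball.
\end{proof}

\subsection{The main bootstrap proposition}
Let $V=W*(2u_1+|u|^2)$. Equation \eqref{GP} reads
\[
\partial_tu_1=-\Delta u_2+u_2V,\qquad\partial_tu_2=\Delta u_1-(1+u_1)V .
\]
For $N\geq8$ the space $\HH^N$ is an algebra on which $e^{it\Delta}$ is a strongly continuous group of isometries. So there is a unique local solution in $C_t\HH^N$, and it continues as long as $\|u\|_N$ stays bounded.

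With $B(a,b)=a\Delta b-b\Delta a$, we have $\partial_t|u|^2=-2B(u_1,u_2)-2u_2V$. Following \cite{GNT06,GNT09}, we put $z_1=u_1+m|u|^2$. Then
\[
\partial_tz_1=-\Delta u_2+U^2(u_2V)-2mB(u_1,u_2),\qquad\partial_tu_2=(\Delta-2W*)z_1-u_1V .
\]
Therefore $z:=U^{-1}z_1+iu_2$ and its profile $f:=e^{it\La}z$ satisfy
\begin{equation}\label{zeq}
\partial_tf=e^{it\La}\NN,\qquad\NN:=U(u_2V)-2mU^{-1}B(u_1,u_2)-iu_1V .
\end{equation}
Conversely,
\begin{equation}\label{Inverse}
u_1=U\re z-m|u|^2,\qquad u_2=\im z,\qquad V=2\hW U\re z+\hW U^2|u|^2 .
\end{equation}
So each $v\in\VV:=\{u_1,u_2,V\}$ has the form
\begin{equation}\label{Form}
v=\re(Az)+K*|u|^2,
\end{equation}
where $A$ is a bounded Lipschitz radial multiplier and $K$ is a radial measure with finite moments of all orders.

\begin{lemma}\label{Structure}
For $|\alpha|\le N$, $Z^\alpha\NN$ is a finite linear combination of terms
\begin{equation}\label{Terms}
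M(D)(Z^\beta v\cdot Z^\gamma v'),\qquad v,v'\in\VV,\quad|\beta|\le|\alpha|/2+1,\quad|\gamma|\le|\alpha|,
\end{equation}
where $M(D)$ is bounded on $L^2$ and on $L^2(\jb x^2dx)$. In particular, if $\|u\|_N\le1$ then
\begin{equation}\label{Crude}
\|\NN\|_N+\|\jb x\NN\|_{L^2}\lesssim\|u\|_N^2 .
\end{equation}
\end{lemma}

\begin{proof}
The vector fields commute with $U$ and $mU^{-1}$, and act on products and on $B$ by the Leibniz rule. The form $B$ is antisymmetric, and $B(a,b)=\Delta(ab)-2\operatorname{div}(b\nabla a)$. We use this with $a$ the factor carrying fewer vector fields. The resulting symbols $M$ are $1$, $U$, $mU^{-1}|\xi|^2=\hW U$ and $mU^{-1}\xi_j$. They satisfy $|M|\lesssim1$ and $|\nabla M|\lesssim1+|\xi|^{-1}$, so the weighted bound follows from Hardy's inequality. Then \eqref{Crude} follows from \eqref{Sob}.
\end{proof}

By \eqref{Data} and \eqref{Sob}, $\|z_1(0)\|_{N,1+\si_0}\lesssim\ep$. So \eqref{Uinv} gives
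\begin{equation}\label{f0}
\|f(0)\|_{N,\si_0}\lesssim\ep .
\end{equation}
To justify the use of $U^{-1}$ at later times, we define $f$ by integrating \eqref{zeq}. Then $(U\re z,\im z)$ and $(z_1,u_2)$ solve the same inhomogeneous linear system with the same data, so they coincide. By Lemma \ref{Structure}, $f-f(0)$ is $C^1$ in time with values in $\HH^N\cap L^2(\jb x^2dx)$.

We now fix the parameters. Since $\si_0<\frac1{2d-4}$, we have $\frac{1+4\si_0}{2d}>\si_0$. Choose $\si_1\in(\si,\si_0)$ such that $\si_1>\si_0/2$ and $\frac{1+4\si_1}{2d}>\si_0$. Then choose an even $N\ge32$ large and $0<\delta\le\min\{\si_0/10,1/(4d)\}$ small, so that $\theta_0:=1-6/N$ satisfies
\begin{equation}\label{Par}
\theta_0\si_1>\si,\quad\theta_0\si_0\ge\si_1+2\delta,\quad\theta_0\Big(\si_1+\frac{\si_0}2\Big)\ge\si_0+2\delta,\quad\frac{1+4\theta_0\si_1}{2d}\ge\si_0+2\delta .
\end{equation}
For an interval $I$, define the quadratic variation
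\[
[f]_{n,I}:=\sup\Big(\sum_j\|f(t_{j+1})-f(t_j)\|_n^2\Big)^{1/2},
\]
where the supremum is over finite increasing sequences in $I$.

\begin{proposition}\label{Boot}
Let $u\in C([0,T^*];\HH^N)$ be a solution with data satisfying \eqref{Data}. For $T\in\{1,2,4,\dots\}$, $T\le T^*$, let $I_T=[T,2T]\cap[0,T^*]$, and put
\[
\EE(T^*)=\sup_{t\le T^*}\big(\|u\|_N+\|f\|_N+\|f\|_{0,\si_1}+\|Pf\|_{0,\si_0}\big)+\sup_T\big([f]_{N,I_T}+T^{\si_1}[f]_{0,I_T}\big).
\]
If $\ep_1$ is sufficiently small and
\begin{equation}\label{BA}
\EE(T^*)\le\ep_1,
\end{equation}
then $\EE(T^*)\lesssim\ep+\ep_1^2$. Moreover, for $t\le T^*$,
\begin{gather}
[f]_{N,I_T}\lesssim\ep_1^2T^{-\delta},\qquad[f]_{0,I_T}\lesssim\ep_1^2T^{-\si_1},\label{R1}\\
\sum_{|\beta|\le N/2}\|Z^\beta u(t)\|_{L^\infty}\lesssim\ep_1\jb t^{-\delta},\qquad\|u(t)\|_{L^\infty}\lesssim\ep_1\jb t^{-\si}.\label{R2}
\end{gather}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Main}, assuming Proposition \ref{Boot}]
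The function $\EE$ is continuous, and $\EE(0)\lesssim\ep$. A continuity argument with $\ep_1=C_1\ep$, $C_1$ large, gives global existence and \eqref{Main1}. By \eqref{R1}, $f(t)$ converges in $\HH^N$ to a limit $f^+$, and $\|f(t)-f^+\|_{L^2}\lesssim\ep^2\jb t^{-\si_1}$. The function
\[
u^+=U\re(e^{-it\La}f^+)+i\im(e^{-it\La}f^+)
\]
solves \eqref{Lin}. By \eqref{R2}, $m|u|^2$ tends to zero in $\HH^N$ and is $O(\ep^2\jb t^{-\si})$ in $L^2$. So \eqref{Main2} follows from \eqref{Inverse}.
\end{proof}

In Sections 3--5 we assume \eqref{BA}, fix a dyadic $T\le T^*$, and write $I=I_T$.

\section{Decay of the solution}

Define the weight $w(x)=\jb x\,(1+(|x|-cT)_+)^{-2}$ and the norms
\[
\|g\|_{Y_p}:=\sup_xw(x)\|g(\cdot,x)\|_{L^p(\R)},\qquad\|g\|_X:=\|g\|_{L^\infty_tL^2_x}+\|\Pi g\|_{B_4}+\|\Pi^cg\|_{B_2}.
\]
The norms $Y_p$ will measure factors with few vector fields, and $X$ will measure the others. We record three simple facts.

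First, $w(x)\lesssim\jb y^3w(x-y)$, uniformly in $T$. So convolution in $x$ with a measure $K$ as in \eqref{Form} is bounded on $Y_p$. It is also bounded on $B_p$ and on $L^4(\jb x^2dxdt)$.

Second, $\|g\|_X\lesssim\|g\|_{L^\infty_tL^2_x}+\|g\|_{B_2}$, and $\|g\|_{B_2}\le\|g\|_{L^2_{t,x}}$.

Third, $w\lesssim T^{-2}\jb x$ for $|x|>2cT$. So if $g$ is supported in $I\times\R^3$, this region contributes at most $CT^{-3/2}\sup_t\|g\|_3$ to $\|g\|_{Y_p}$, $p\ge2$, and to $\|\Pi^cg\|_{Y_2}$. This is acceptable in all the bounds below, and we ignore it.

\subsection{Piecewise free waves}
A \emph{step wave} is a finite sum $g=\sum_j\one_{J_j}(t)e^{-it\La}\phi_j$, where the $J_j\subset I$ are disjoint intervals. We put $\mathcal A_n(g)=(\sum_j\|\phi_j\|_n^2)^{1/2}$.

\begin{lemma}\label{Step}
{\rm (i)} Every step wave satisfies
\begin{gather}
\|g\|_X\lesssim\mathcal A_0(g),\label{S1}\\
\|g\|_{Y_\infty}+\|g\|_{Y_4}+\|\Pi^cg\|_{Y_2}+T^{\frac1{4d}-\frac14}\|\jb x^{1/2}g\|_{L^4_{t,x}}\lesssim\mathcal A_5(g).\label{S2}
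\end{gather}
{\rm (ii)} Let $g=\one_Je^{-it\La}\phi$ have a single step. Then
\begin{equation}\label{S3}
\|\Pi^cPg\|_{L^1_tL^2_x}\lesssim\|\phi\|_{L^2}.
\end{equation}
If $0\le s'/2\le s\le s'<1/2$ and $\|\phi\|_{5,s}+\|P\phi\|_{5,s'}\le1$, then
\begin{equation}\label{S4}
\|g\|_{Y_\infty}+\|\Pi^cg\|_{Y_2}\lesssim T^{-s},\quad\|g\|_{Y_4}\lesssim T^{-s'/2},\quad\|\jb x^{1/2}g\|_{L^4_{t,x}}^4\lesssim T^{1-(1+4s)/d}.
\end{equation}
\end{lemma}

\begin{proof}
Write $g=e^{-it\La}F(t)$. Since $\widehat\zeta(\La(|\xi|))=1$ on the support of $P$,
\begin{equation}\label{Mod}
\Pi^cPg(t)=\int_\R\zeta(\tau)\,e^{-i(t-\tau)\La}P\big(F(t)-F(t-\tau)\big)\,d\tau .
\end{equation}
For each $j$, the set where $\one_{J_j}(t)\neq\one_{J_j}(t-\tau)$ has measure at most $2|\tau|$. This gives \eqref{S3}. It also gives $\int\|F(t)-F(t-\tau)\|_n^2\,dt\lesssim|\tau|\mathcal A_n(g)^2$, and so
\begin{equation}\label{Mod2}
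\int_\R\|\Pi^cPg(t)\|_n^2\,dt\lesssim\mathcal A_n(g)^2 .
\end{equation}

For $p\geq2$ and functions with disjoint supports in time, $\|\sum_jg_j\|_{L^p_t}^2\le\sum_j\|g_j\|_{L^p_t}^2$. Hence \eqref{3a} gives $\|Pg\|_{B_4}+\|P^cg\|_{B_2}\lesssim\mathcal A_0(g)$. Together with \eqref{Mod2}, this proves \eqref{S1}. In the same way, \eqref{3b}--\eqref{3d} with $s=0$ give all the bounds in \eqref{S2} except the one for $\|\Pi^cPg\|_{Y_2}$. That one follows from \eqref{Mod2} and \eqref{Sob}.

Likewise, all the bounds in \eqref{S4} follow from \eqref{3b}--\eqref{3d}, except the one for $\|\Pi^cPg\|_{Y_2}$. For this we combine \eqref{Mod} with \eqref{3b}:
\[
\jb x|\Pi^cPg(t,x)|\lesssim\int|\zeta(\tau)|\,|\one_J(t)-\one_J(t-\tau)|\,\jb{t-\tau}^{-s}\,d\tau .
\]
If the integrand is not zero, then $t-\tau$ is within $|\tau|$ of an endpoint of $J$, so $T\lesssim\jb{t-\tau}\jb\tau$. The $L^2_t$ norm of the right-hand side is therefore at most $CT^{-s}\int|\zeta(\tau)|\jb\tau^{s+1/2}d\tau$.
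\end{proof}

We decompose the solution into step waves by the Rademacher--Menshov argument. Let $T=2^{l_0}$ and $t_l=2^l\lfloor2^{-l}t\rfloor$. For $t\in I$ with $t<2T$,
\[
f(t)=f(T)+\sum_{0\le l<l_0}\big(f(t_l)-f(t_{l+1})\big)+\big(f(t)-f(t_0)\big).
\]
For fixed $l$, the function $f(t_l)-f(t_{l+1})$ is piecewise constant, and its non-zero values are increments of $f$ over intervals with disjoint interiors. For the last term, we write $t=j+\tau$ with $j$ an integer and $\tau\in[0,1)$, and sum over $j$ before integrating in $\tau$. We obtain
\begin{equation}\label{RM}
\one_Iz=\one_Ie^{-it\La}f(T)+\sum_{l<l_0}g_l+r,\qquad\mathcal A_n(g_l)+\|r\|_{L^2_t\HH^n\cap L^\infty_t\HH^n}\lesssim[f]_{n,I},
\end{equation}
where the $g_l$ are step waves and $l_0\lesssim\lambda_T$.

\subsection{Decay estimates for low order derivatives}

\begin{proposition}\label{Decay}
Let $n\le N/2+3$ and $\theta=1-(n+5)/N$, so that $\theta\geq1/4$. If $v\in\VV$, $|\beta|\le n$ and $a=\one_IZ^\beta v$, then
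\begin{gather}
\|a\|_{Y_\infty}+\|\Pi^ca\|_{Y_2}\lesssim\ep_1\lambda_TT^{-\theta\si_1},\qquad\|a\|_{Y_4}\lesssim\ep_1T^{-\theta\si_0/2},\label{D1}\\
\|\jb x^{1/2}a\|_{L^4_{t,x}}^4\lesssim\ep_1^4T^{1-(1+4\theta\si_1)/d}.\label{D2}
\end{gather}
\end{proposition}

\begin{proof}
We treat the two terms in \eqref{Form} separately.

\textbf{Step 1. The linear term.} By \eqref{BA}, \eqref{Interp} and H\"older's inequality,
\[
\|f(T)\|_{n+5,\theta\si_1}+\|Pf(T)\|_{n+5,\theta\si_0}\lesssim\ep_1,\qquad[f]_{n+5,I}\lesssim\ep_1T^{-\theta\si_1}.
\]
Apply $AZ^\beta$ to \eqref{RM}. The first term satisfies \eqref{D1}--\eqref{D2}, by \eqref{S4} with $s=\theta\si_1$ and $s'=\theta\si_0$. For the other terms, the left-hand side of \eqref{S2} is at most $C\ep_1\lambda_TT^{-\theta\si_1}$. This follows from \eqref{S2} for the $g_l$, and from \eqref{Sob} for $r$. It is sufficient because $\si_1>\si_0/2$ and $\si_1>\si_1/d$.

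\textbf{Step 2. The quadratic term.} Let $q=\one_IZ^\beta(K*|u|^2)$, and let $\|\cdot\|$ be the norm of $Y_\infty$, $Y_4$ or $L^4(\jb x^2dxdt)$. By the Leibniz rule and \eqref{Sob},
\[
\|q\|\lesssim\ep_1\sum_{|\beta'|\le n}\|\one_IZ^{\beta'}u\|,
\]
and the right-hand side is finite. We take $v=u_1,u_2$, sum over $\beta$, and absorb this term. This proves the bounds in these three norms for $u$, and then also for $V$.

For $|x|>cT$ we have $|Z^\beta u|\lesssim\ep_1/T$. Together with the $Y_4$ bound, this gives
\begin{equation}\label{D3}
\sup_x\|Z^\beta u(\cdot,x)\|_{L^4(I)}\lesssim\ep_1T^{-\theta\si_0/2},\qquad|\beta|\le n .
\end{equation}
Hence $\|\Pi^cq\|_{Y_2}\lesssim\|q\|_{Y_2}\lesssim\ep_1^2T^{-\theta\si_0}$, which completes the proof.
\end{proof}

The estimates \eqref{R2} follow from the $Y_\infty$ bound for $|x|\le cT$ and from \eqref{Sob} for $|x|>cT$. Here we use $\si_1/4>\delta$ and $\theta_0\si_1>\si$.

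\subsection{Local energy bounds for high order derivatives}

\begin{proposition}\label{High}
If $v\in\VV$ and $|\gamma|\le N$, then $\|\one_IZ^\gamma v\|_X\lesssim\ep_1\lambda_T$.
\end{proposition}

\begin{proof}
For the linear term in \eqref{Form} this follows from \eqref{RM}, \eqref{S1} and \eqref{BA}. The quadratic term is a sum of terms $K*(ab)$. Up to complex conjugation, $a=\one_IZ^\beta u$ with $|\beta|\le N/2$, and $b=\one_IZ^{\gamma'}u$ with $|\gamma'|\le N$. By \eqref{D3} and \eqref{Sob},
\[
\|ab\|_{B_2}\le\|a\|_{L^\infty_xL^4_t}\|\Pi b\|_{B_4}+\|a\|_{L^\infty}\|\Pi^cb\|_{B_2}\lesssim\ep_1\|b\|_X .
\]
Thus $\|K*(ab)\|_X\lesssim\ep_1\|b\|_X$. The right-hand side is finite, and it is absorbed as before.
\end{proof}

\section{Energy estimates}

In this section we prove the first bound in \eqref{R1}. By \eqref{zeq} and duality,
\begin{equation}\label{Dual}
[f]_{n,I}\lesssim\sum_{|\alpha|\le n}\sup_g\Big|\iint Z^\alpha\NN\cdot\overline g\,dxdt\Big|,
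\end{equation}
where $g$ ranges over the step waves with $\mathcal A_0(g)\le1$. Each multiplier $M(D)$ in \eqref{Terms} can be moved onto $g$, and the result is again a step wave with $\mathcal A_0\lesssim1$. We also use the following consequence of a dyadic decomposition in $|x|$:
\begin{equation}\label{KSS}
\int_{|x|\le cT}\jb x^{-1}\|b\|_{L^p_t}\|g\|_{L^{q}_t}\,dx\lesssim\lambda_T\|b\|_{B_p}\|g\|_{B_{q}},\qquad\int_{|x|\le cT}\jb x^{-2}\|g\|_{L^q_t}\,dx\lesssim\lambda_T\|g\|_{B_q}.
\end{equation}

\begin{proposition}\label{Energy}
Under the hypothesis \eqref{BA}, $[f]_{N,I}\lesssim\ep_1^2T^{-\delta}$.
\end{proposition}

\begin{proof}
By \eqref{Dual} and Lemma \ref{Structure}, it is enough to bound $\iint ab\,\overline g\,dxdt$, where
\[
a=\one_IZ^\beta v,\quad|\beta|\le N/2+1,\qquad b=\one_IZ^\gamma v',\quad|\gamma|\le N,\qquad\mathcal A_0(g)\lesssim1 .
\]

\textbf{Step 1. The region $|x|>cT$.} By the second inequality in \eqref{Sob} and by \eqref{D2},
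\[
\int_I\|\jb xa\|_{L^\infty_x}dt\lesssim T^{3/4}\sum_{|\alpha|\le2}\|\jb x^{1/2}Z^\alpha a\|_{L^4_{t,x}}\lesssim\ep_1T^{1-\frac1{4d}}.
\]
We estimate $b$ and $g$ in $L^\infty_tL^2_x$. This region contributes $O(\ep_1^2T^{-1/(4d)})$.

\textbf{Step 2. The region $|x|\le cT$.} For fixed $x$, \eqref{Vanish} gives
\[
\int ab\,\overline g\,dt=\int a\,\Pi^cb\,\Pi^c\overline g\,dt+\int a\,\big(\Pi b\,\Pi^c\overline g+\Pi^cb\,\Pi\overline g\big)\,dt+\int\Pi^ca\,\Pi b\,\Pi\overline g\,dt .
\]
We apply H\"older's inequality in $t$ with exponents $(\infty,2,2)$, $(4,4,2)$, $(4,2,4)$ and $(2,4,4)$, and integrate in $x$ by \eqref{KSS}. This region contributes at most
\[
C\lambda_T\big(\|a\|_{Y_\infty}+\|a\|_{Y_4}+\|\Pi^ca\|_{Y_2}\big)\|b\|_X\|g\|_X\lesssim\ep_1^2\lambda_T^3T^{-\si_0/8},
\]
by \eqref{D1} with $\theta\ge1/4$, Proposition \ref{High} and \eqref{S1}. Since $\delta\le\min\{\si_0/10,1/(4d)\}$, the proposition follows.
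\end{proof}

\section{Bounds on the profile: weighted $L^2$ norms}

At low order both factors in the nonlinearity obey Proposition \ref{Decay}, and we obtain better rates.

\begin{proposition}\label{Rates}
Under the hypothesis \eqref{BA},
\begin{gather}
\int_I\|\jb x\NN\|_{L^2}\,dt\lesssim\ep_1^2T^{1-\si_0-2\delta},\label{W0}\\
[f]_{1,I}\lesssim\ep_1^2T^{-\si_1-\delta},\label{W1}\\
\sup_{t,t'\in I}\|P(f(t)-f(t'))\|_1\lesssim\ep_1^2T^{-\si_0-\delta}.\label{W2}
\end{gather}
\end{proposition}

\begin{proof}
For $|\alpha|\le1$, the terms \eqref{Terms} are of the form $M(D)(a_1a_2)$ on $I$, where $a_1$ and $a_2$ satisfy \eqref{D1}--\eqref{D2} with $\theta=\theta_0$. By \eqref{D2} and \eqref{Par},
\begin{equation}\label{Far}
\int_I\|\jb xa_1a_2\|_{L^2}\,dt\le T^{1/2}\prod_{j=1}^2\|\jb x^{1/2}a_j\|_{L^4_{t,x}}\lesssim\ep_1^2T^{1-\si_0-2\delta}.
\end{equation}
This proves \eqref{W0}.

For \eqref{W1} we have to bound $\iint a_1a_2\overline g\,dxdt$ for step waves with $\mathcal A_0(g)\lesssim1$. For \eqref{W2} we have to bound the same integral, but only for $g=\one_Je^{-it\La}P\phi$ with $\|\phi\|_{L^2}\lesssim1$. In both cases the region $|x|>cT$ contributes $O(\ep_1^2T^{-\si_0-2\delta})$, by \eqref{Far}. For fixed $x$ with $|x|\le cT$, \eqref{Vanish} gives
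\[
\int a_1a_2\overline g\,dt=\int\big(\Pi^ca_1\cdot a_2+\Pi a_1\cdot\Pi^ca_2\big)\Pi\overline g\,dt+\int a_1a_2\,\Pi^c\overline g\,dt=:R_1(x)+R_2(x).
\]

\textbf{Step 1. The contribution of $R_1$.} By \eqref{D1}, \eqref{KSS}, \eqref{S1} and \eqref{Par},
\[
\int_{|x|\le cT}|R_1|\,dx\lesssim\ep_1^2\lambda_T^2T^{-\theta_0(\si_1+\si_0/2)}\|\Pi g\|_{B_4}\lesssim\ep_1^2T^{-\si_0-\delta}.
\]

\textbf{Step 2. The contribution of $R_2$ to \eqref{W1}.} In the same way,
\[
\int_{|x|\le cT}|R_2|\,dx\lesssim\lambda_T\|a_1\|_{Y_4}\|a_2\|_{Y_4}\|\Pi^cg\|_{B_2}\lesssim\ep_1^2\lambda_TT^{-\theta_0\si_0}\lesssim\ep_1^2T^{-\si_1-\delta}.
\]

\textbf{Step 3. The contribution of $R_2$ to \eqref{W2}.} Now \eqref{S3} applies to $g$. Since $\jb x^{-2}\in L^2(\R^3)$,
\[
\int_{|x|\le cT}|R_2|\,dx\lesssim\|a_1\|_{Y_\infty}\|a_2\|_{Y_\infty}\|\Pi^cg\|_{L^1_tL^2_x}\lesssim\ep_1^2\lambda_T^2T^{-2\theta_0\si_1}\lesssim\ep_1^2T^{-\si_0-\delta}.
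\]
In the last inequality we used $2\si_1>\si_1+\si_0/2$ and \eqref{Par}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Boot}]
We have already proved \eqref{R1} and \eqref{R2}. Let $t\in I$ and $F=f(t)-f(T)$. Since $xe^{i\tau\La}=e^{i\tau\La}(x-\tau\nabla\La(D))$, we have
\[
xF=\int_T^te^{i\tau\La}(x\NN)\,d\tau-\nabla\La(D)\Big(TF+\int_T^t(f(t)-f(\tau))\,d\tau\Big).
\]
The same identity holds with $f$, $F$ and $\NN$ replaced by $Pf$, $PF$ and $P\NN$. As $|\nabla\La(\xi)|\lesssim\jb\xi$, Proposition \ref{Rates} gives
\[
\|F\|_{L^2}+T^{-1}\|\jb xF\|_{L^2}\lesssim\ep_1^2T^{-\si_1-\delta},\qquad\|PF\|_{L^2}+T^{-1}\|\jb xPF\|_{L^2}\lesssim\ep_1^2T^{-\si_0-\delta}.
\]
By H\"older's inequality and Proposition \ref{Energy},
\[
\|F\|_{0,\si_1}+\|PF\|_{0,\si_0}+\|F\|_N\lesssim\ep_1^2T^{-\delta}.
\]
On the interval $[0,1]$, the increment of $f$ in these norms is $O(\ep_1^2)$ by \eqref{Crude}. We sum over dyadic $T$ and use \eqref{f0}. This bounds all the terms of $\EE(T^*)$ which involve $f$ by $C(\ep+\ep_1^2)$. Finally, $\|u\|_N\lesssim\|f\|_N+\ep_1^2$ by \eqref{Inverse}.
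\end{proof}

\section{Sharpness and an example}

\subsection{Proof of Theorem \ref{Sharp}}
We take data $u_0=i\eta\phi$, where $\eta>0$ and $\widehat\phi$ is real, radial, smooth and supported in a thin shell around $|\xi|=k_j$. By the local theory, as $\eta\to0$,
\begin{equation}\label{Exp}
z=\eta z^0+O(\eta^2),\qquad\NN=\eta^2\NN^0+O(\eta^3),\qquad z^0:=ie^{-it\La}\phi,
\end{equation}
in $\HH^N$, uniformly on bounded time intervals. Here $\NN^0$ is obtained from \eqref{zeq} by replacing $(u_1,u_2,V)$ with $(U\re z^0,\im z^0,2\hW U\re z^0)$.

(i) Choose $\widehat\phi(k_j)\ne0$. If \eqref{Main1} held for all small $\eta$, then \eqref{Exp} would give $|\im z^0(t,0)|\lesssim\jb t^{-\si}$. But by stationary phase, for some $c_1\neq0$,
\[
\im z^0(t,0)=\frac1{2\pi^2}\int_0^\infty\cos(t\La(k))\widehat\phi(k)k^2\,dk=c_1t^{-1/2}\cos\Big(tE_j\pm\frac\pi4\Big)+O(t^{-3/2}).
\]
This is a contradiction when $\si>1/2$.

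(ii) Fix a small $\kappa>0$ and a non-zero $b\in C_c^\infty(-\kappa,\kappa)$ with $b\ge0$. For large $T$ let
\[
\widehat\phi(\xi)=T^{1/4-\si_0/2}\,b\big(T^{1/2}(|\xi|-k_j)\big).
\]
Then $\|\phi\|_{N,\si_0}\lesssim1$, uniformly in $T$. Suppose that \eqref{Main1}--\eqref{Main2} hold. The function $e^{it\La}(\re u^++iU\im u^+)$ is constant in time, and $Uz=u_1+m|u|^2+iUu_2$. Hence $\|U(f(2T)-f(T))\|_{L^2}\lesssim\eta^2T^{-\si}$. Letting $\eta\to0$ with $T$ fixed, we find
\begin{equation}\label{Contra}
\|UG\|_{L^2}\lesssim T^{-\si},\qquad G:=\int_T^{2T}e^{it\La}\NN^0\,dt .
\end{equation}

We compute $\widehat G(\xi)$ for $||\xi|-k_i|\le\kappa T^{-1/2}$. Let $p=|\xi'|$ and $q=|\xi-\xi'|$ be the moduli of the two input frequencies. Then $d\xi'=2\pi|\xi|^{-1}pq\,dp\,dq$ on the set $|p-q|<|\xi|<p+q$. For large $T$, this set contains the support of $\widehat\phi(p)\widehat\phi(q)$, because $k_i<2k_j$. Therefore
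\[
\int\widehat\phi(\xi')\widehat\phi(\xi-\xi')\,d\xi'\approx T^{-1/2-\si_0}.
\]
The terms of $\NN^0$ which contain $\overline{z^0}$ have phases $\La(|\xi|)\pm\La(p)\pm\La(q)$ close to $E_i$ or $2E_i$. Integrating in time, we see that they contribute $O(T^{-1/2-\si_0})$ to $\widehat G(\xi)$.

The term quadratic in $z^0$ has phase $\La(|\xi|)-\La(p)-\La(q)=O(\kappa^2/T)$. Its symbol is continuous. At $p=q=k_j$ and $|\xi|=k_i$, the contribution of $B$ vanishes, and the symbol equals
\[
-\tfrac i2\,\hW(k_j)U(k_j)\big(U(k_i)+U(k_j)\big)\neq0 .
\]
So for small $\kappa$ and large $T$ there is no cancellation, and $|\widehat G(\xi)|\gtrsim T^{1/2-\si_0}$. This holds on a shell of volume $\approx T^{-1/2}$, on which $U\approx1$. Hence $\|UG\|_{L^2}\gtrsim T^{1/4-\si_0}$, which contradicts \eqref{Contra} as $T\to\infty$. \qed

\subsection{Proof of Corollary \ref{Gauss}}
Condition \eqref{H0} is clear, and (H3) holds for some $d$ by analyticity. With $s=k^2$, we have $F:=\La^2=s^2+2\g se^{-s}$. For $s\le1$, $dF/ds>0$. For $s>1$,
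\[
\frac{dF}{ds}=2(s-1)e^{-s}\big(\Gamma(s)-\g\big),\qquad\Gamma(s)=\frac{se^s}{s-1}.
\]
The function $\Gamma$ tends to infinity at both ends of $(1,\infty)$, and its only critical point is $s_*=(1+\sqrt5)/2$. Put $\g_0=\Gamma(s_*)$. For $\g<\g_0$ there is no critical radius. For $\g>\g_0$ there are two non-degenerate ones, a maxon $s_M<s_*$ and a roton $s_R>s_*$.

At a critical point,
\[
E^2=\frac{s^2(s+1)}{s-1},\qquad\frac{d\log E^2}{d\log\g}=\frac2{s+1}.
\]
So $E_M/E_R$ is strictly increasing in $\g$. It tends to $1$ as $\g\downarrow\g_0$. It tends to infinity as $\g\to\infty$, because $E_M^2\approx\g$ and $E_R\approx\log\g$. Hence $E_M=2E_R$ for exactly one value $\g_1$, and (H2) holds for all other $\g>\g_0$. At $\g=\g_1$, Theorem \ref{Sharp}(ii) applies because $s_M<s_R$ and $\hW>0$.

It remains to discuss the condition $d=3$. We have $\La'''(0)\ne0$ unless $\g=1/2$. If $\La''(k)=\La'''(k)=0$ for some $k>0$, then $\partial_k^3F=0$ and $2F\partial_k^2F=(\partial_kF)^2$. With $y=2\g e^{-s}$, these equations read
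\[
y\,(2s^2-9s+6)=6,\qquad2(s+y)\big(12s+y(4s^2-10s+2)\big)-\big(4s+2y(1-s)\big)^2=0 .
\]
After we eliminate $y$, the left-hand side of the second equation is a rational function of $s$ which is asymptotic to $8s^2$ at infinity. It has finitely many zeros, and each of them determines at most one value of $\g$. \qed

\begin{thebibliography}{99}

\bibitem{AgH} S. Agmon and L. H\"ormander, Asymptotic properties of solutions of differential equations with simple characteristics, J. Analyse Math. 30 (1976), 1--38.

\bibitem{AH} C. Audiard and B. Haspot, Global well-posedness of the Euler--Korteweg system for small irrotational data, Comm. Math. Phys. 351 (2017), 201--247.

\bibitem{BR} N. G. Berloff and P. H. Roberts, Motions in a Bose condensate VI. Vortices in a nonlocal model, J. Phys. A 32 (1999), 5611--5625.

\bibitem{dL} A. de Laire, Global well-posedness for a nonlocal Gross--Pitaevskii equation with non-zero condition at infinity, Comm. Partial Differential Equations 35 (2010), 2021--2058.

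\bibitem{dLL} A. de Laire and S. L\'opez-Mart\'inez, Existence and decay of traveling waves for the nonlocal Gross--Pitaevskii equation, arXiv:2111.05828.

\bibitem{dLM} A. de Laire and P. Mennuni, Traveling waves for some nonlocal 1D Gross--Pitaevskii equations with nonzero conditions at infinity, arXiv:1812.08713.

\bibitem{FT} Y. Fu and D. Tataru, Null structures and degenerate dispersion relations in two space dimensions, arXiv:1801.00099.

\bibitem{Gerard} P. G\'erard, The Cauchy problem for the Gross--Pitaevskii equation, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 23 (2006), 765--779.

\bibitem{GMS} P. Germain, N. Masmoudi and J. Shatah, Global solutions for 3D quadratic Schr\"odinger equations, Int. Math. Res. Not. (2009), 414--432.

\bibitem{Gross} E. P. Gross, Hydrodynamics of a superfluid condensate, J. Math. Phys. 4 (1963), 195--207.

\bibitem{GHN} Z. Guo, Z. Hani and K. Nakanishi, Scattering for the 3D Gross--Pitaevskii equation, Comm. Math. Phys. 359 (2018), 265--295.

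\bibitem{GNT06} S. Gustafson, K. Nakanishi and T.-P. Tsai, Scattering for the Gross--Pitaevskii equation, Math. Res. Lett. 13 (2006), 273--285.

\bibitem{GNT09} S. Gustafson, K. Nakanishi and T.-P. Tsai, Scattering theory for the Gross--Pitaevskii equation in three dimensions, Commun. Contemp. Math. 11 (2009), 657--707.

\bibitem{HHK} M. Hadac, S. Herr and H. Koch, Well-posedness and scattering for the KP-II equation in a critical space, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 917--941.

\bibitem{KSS} M. Keel, H. F. Smith and C. D. Sogge, Almost global existence for some semilinear wave equations, J. Anal. Math. 87 (2002), 265--279.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, Oscillatory integrals and regularity of dispersive equations, Indiana Univ. Math. J. 40 (1991), 33--69.

\bibitem{KMV} R. Killip, J. Murphy and M. Visan, The initial-value problem for the cubic-quintic NLS with nonvanishing boundary conditions, SIAM J. Math. Anal. 50 (2018), 2681--2739.

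\bibitem{Landau} L. D. Landau, On the theory of superfluidity of helium II, J. Phys. USSR 11 (1947), 91--92.

\bibitem{Melinand} B. Melinand, Dispersive estimates for nonhomogeneous radial phases: an application to weakly dispersive equations and water wave models, arXiv:2304.05677.

\bibitem{MSSK} N. P. M\"uller, L. Skrbek, Y. A. Sergeev and G. Krstulovic, Pressure and size dependence of roton emission and vortex creation by moving objects in He II in $T\to0$ limit: generalized nonlocal Gross--Pitaevskii model, arXiv:2605.24075.

\bibitem{Pecher} H. Pecher, Global solutions for 3D nonlocal Gross--Pitaevskii equations with rough data, Electron. J. Differential Equations 2012, No. 170.

\bibitem{Pit59} L. P. Pitaevskii, Properties of the spectrum of elementary excitations near the disintegration threshold of the excitations, Sov. Phys. JETP 9 (1959), 830--837.

\bibitem{Pit61} L. P. Pitaevskii, Vortex lines in an imperfect Bose gas, Sov. Phys. JETP 13 (1961), 451--454.

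\bibitem{PR} Y. Pomeau and S. Rica, Model of superflow with rotons, Phys. Rev. Lett. 71 (1993), 247--250.

\bibitem{SP} \emph{Scattering for the repulsive Schr\"odinger--Poisson system at positive density}, preprint, arXiv:2612.27938.

\bibitem{Sideris} T. C. Sideris, Nonresonance and global existence of prestressed nonlinear elastic waves, Ann. of Math. 151 (2000), 849--874.

\bibitem{SW} E. M. Stein and G. Weiss, Fractional integrals on $n$-dimensional Euclidean space, J. Math. Mech. 7 (1958), 503--514.

\end{thebibliography}

\end{document}
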